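\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\SSN}{{\mathbb S}^{N-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathcal{X}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\II}{\mathrm{II}}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\title[Ellipsoids and locally $K$-dense domains]{Characterization of ellipsoids \\
by uniform density at small radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\RN$, $N\ge2$, be a convex body with the origin in its interior, and let $G$ be a set of finite positive measure. Suppose that the measure of $G\cap(x+rK)$ is independent of $x\in\pa G$ for each \emph{sufficiently small} $r>0$. We prove that $K$ is an ellipsoid and that $G$ is a finite union of disjoint translates of one dilate of $K$. No regularity or symmetry is assumed. The characterization of Magnanini and Marini requires all radii $r>0$, while that of Amar, Berrone and Gianni concerns smooth plane sets. We show that the hypothesis forces $\pa K$ and $\pa G$ to be real analytic, and then propagate it from small to large radii.
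\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $N\ge2$, $K\subset\RN$ is a convex body having the origin as an interior point, and $G\subset\RN$ is a measurable set whose Lebesgue measure $V(G)$ is finite and positive. Consider the density
\[
\de_K(x,r)=\frac{V(G\cap(x+rK))}{V(rK)},\qquad x\in\RN,\ r>0,
\]
and, for $0<r_0\le\infty$, the condition
\begin{equation}\label{dense}
V(G\cap(x+rK))=c(r)\quad\text{for every }(x,r)\in\pa G\times(0,r_0),
\end{equation}
where $c$ is some function and $\pa G$ is the topological boundary. The set $G$ is called \emph{$K$-dense} if \eqref{dense} holds with $r_0=\infty$. We call it \emph{locally $K$-dense} if \eqref{dense} holds for some $r_0>0$.

For a ball $K$, this condition was studied by Magnanini, Prajapat and Sakaguchi \cite{MPS} in their work on stationary isothermic surfaces; they showed that a bounded domain satisfying it is a ball. Bucur and Fragal\`a \cite{BF} later proved that, if $K$ is a ball or an ellipsoid, one radius is enough for rigidity under a nondegeneracy assumption. When $K$ is arbitrary, the shape of $K$ is itself an unknown of the problem.

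In the plane, Amar, Berrone and Gianni \cite{ABG} proved that $K$ and $G$ are homothetic ellipses, provided that $\pa K\in C^2$ and $\pa G\in C^4$. Their argument needs only small radii. Magnanini and Marini \cite[Theorem 1.1]{MM1} removed the smoothness assumptions, at the price of using all radii. They then settled the case $r_0=\infty$ in every dimension.

\begin{thm}[{\cite[Theorem 1.1]{MM2}}]\label{th:MM}
If $G$ is $K$-dense, then $K$ and $G$ are homothetic to the same ellipsoid.
\end{thm}

Large radii are essential to that proof. They yield the convexity of $G$ and the identity $K=G-G$ up to dilations, and the decisive equation comes from an expansion near the radius at which $x+rK$ engulfs $G$. As explained in \cite{MM1,MM2}, the first two terms of the expansion at $r=0$ do not suffice for $N\ge3$, and the following ones are hard to handle. To our knowledge, locally $K$-dense sets for a general $K$ have not been classified for any $N\ge3$, even in the smooth case, nor for $N=2$ without smoothness. Our main result is this classification.

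\begin{thm}\label{th:main}
Let $0<r_0\le\infty$. Condition \eqref{dense} holds if and only if $K$ is an ellipsoid centered at the origin and
\[
\bigcup_{i=1}^J(p_i+R\inte K)\subseteq G\subseteq\bigcup_{i=1}^J(p_i+RK)
\]
for some $R>0$ and finitely many points $p_i$ with $\|p_i-p_j\|_K\ge 2R+r_0$ for $i\ne j$.

In particular, if $G$ is connected and locally $K$-dense, then $K$ and $\overline G$ are homothetic ellipsoids.
\end{thm}

Here $\|\cdot\|_K$ is the gauge of $K$. The assumption $V(G)<\infty$ cannot be dropped, since a half-space satisfies \eqref{dense} for every $K$. For smooth sets, the Taylor coefficients at $r=0$ already determine the shape.

\begin{thm}\label{th:sequence}
Let $\pa K$ be of class $C^\infty$ and let $G$ be a bounded open set of class $C^\infty$. Suppose that, for all $x,x'\in\pa G$, the difference $\de_K(x,r)-\de_K(x',r)$ vanishes to infinite order at $r=0$. This is the case if $\de_K(\cdot,r_j)$ is constant on $\pa G$ for some sequence $r_j\to0^+$.

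Then $G$ is locally $K$-dense, and hence Theorem \ref{th:main} applies.
\end{thm}

We now describe the three steps of the argument and the earlier ideas on which they draw.

In Section \ref{sec:reg} we prove that $K=-K$, that the components of $G$ are homothetic to the \emph{centroid body} of $K$, and that both boundaries are $C^\infty$-smooth. From \cite{MM1} we take the device of viewing $\pa G$ as a level set of a convolution, and the first two terms of the expansion of $\de_K$. The second term is an anisotropic mean curvature. To exploit it we use the Heintze--Karcher argument of Montiel and Ros \cite{MR}, in the anisotropic form of \cite{HLMG} (see \cite{DKS} for sets of finite perimeter). Since $G$ is merely measurable, a nonlocal identity takes the place of Minkowski's integral formula.

In Section \ref{sec:an} we compute all the Taylor coefficients of odd order. Each of them gives a nonlinear, nonlocal equation for the radial function of $K$, and we show that this equation is elliptic when the order is large. Its invariance under rotations then implies that $\pa K$ and $\pa G$ are real analytic, by a version of Angenent's parameter trick \cite{An}.

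Ordinary analytic continuation in $r$ stops as soon as $\pa G$ and $x+r\,\pa K$ become tangent. In Section \ref{sec:cont} we overcome this by the microlocal form of Holmgren's theorem, which Boman and Quinto \cite{BQ} used for support theorems in integral geometry. It carries \eqref{dense} up to the minimal $K$-width of a component. Stationary phase and a convexity argument then show that the component is $K$-dense. Theorem \ref{th:MM} is used only at this last point.

\section{Symmetry, convexity and regularity of locally $K$-dense domains}\label{sec:reg}

We denote by $\rho_K$ and $h_K$ the radial and support functions of $K$. For $u\in\SSN$ we put $H_u^+=\{z:\ip zu\ge0\}$ and $\pi_u=\pa H_u^+$. The function
\[
h(u)=\int_K|\ip zu|\,dz
\]
is the support function of a convex body $W=-W$, the centroid body of $K$ dilated by $V(K)$. It is classical (see \cite{Pe}) that $h\in C^2(\RN\setminus\{0\})$, with
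\begin{equation}\label{hess}
D^2h(u)=2\int_{K\cap\pi_u}w\otimes w\,dw,\qquad u\in\SSN .
\end{equation}
This matrix is positive definite on $\pi_u$. Hence $\pa W$ is of class $C^2$ with positive curvature. Its point with outward normal $u$ is $\nabla h(u)$, and its second fundamental form there is the inverse of $D^2h(u)|_{\pi_u}$.

Fix a nonincreasing $f\in C^\infty([0,\infty))$ with $f=1$ on $[0,1/2]$ and $f=0$ on $[1,\infty)$. Put $k(z)=f(\|z\|_K)$ and
\begin{equation}\label{defU}
U_r(x)=\int_{\RN}k(z)\,\one_G(x+rz)\,dz=-V(K)\int_0^1f'(s)\,s^N\de_K(x,rs)\,ds,
\end{equation}
where $\one_G$ is the characteristic function of $G$. As $k$ is Lipschitz with compact support, $U_r\in C^1(\RN)$ and
\begin{equation}\label{gradU}
r\,\nabla U_r(x)=-\int_{K}\nabla k(z)\,\one_G(x+rz)\,dz.
\end{equation}

In the rest of this section we assume \eqref{dense}. Thus $U_r$ is constant on $\pa G$ for $r<r_0$. We set $\beta(u)=V(K\cap H_u^+)$ and $\beta_0=\min_{\SSN}\beta\le V(K)/2$.

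\begin{lem}\label{lem:open}
The set $G$ is bounded and $0<c(r)\le\beta_0r^N$ for $r<r_0$. Moreover, $V(G\setminus\inte G)=0$ and $\pa(\inte G)=\pa G$.
\end{lem}

\begin{proof}
If $c(r)=0$, every point of $\pa G$ has a neighborhood that meets $G$ in a null set. Then $V(G\cap\pa G)=0$, so $\inte G\neq\varnothing$, and any boundary point of $\inte G$ gives a contradiction. Hence $c(r)>0$. Since $V(G\cap(x+rK))\to0$ as $|x|\to\infty$, the set $\pa G$ is bounded. So is $G$, because $N\ge2$ and $V(G)<\infty$.

For each $u\in\SSN$ there is $x_u\in\pa G$ with $G\subset x_u+H_u^+$. This gives $c(r)\le\beta_0r^N$. Thus no point of $\pa G$ is a Lebesgue density point of $G$, and $V(G\cap\pa G)=0$. As $c>0$, every point of $\pa G$ is then a limit of interior points.
\end{proof}

We may therefore suppose from now on that $G$ is open. We call $x\in\pa G$ \emph{flat}, with normal $\nu(x)=u$, if the characteristic function of $(G-x)/r$ converges to that of $H_u^+$ in $L^1(K)$ as $r\to0^+$. Let $\Sigma$ be the set of flat points.

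\begin{lem}\label{lem:flat}
The following statements hold.
\begin{itemize}
\item[(i)] If $x\in\pa G$ lies on the boundary of an open ball contained in $G$, then $x\in\Sigma$. In particular, $\Sigma\ne\varnothing$.
\item[(ii)] $c(r)/r^N\to\beta_0$ as $r\to0^+$, and $\beta(\nu(x))=\beta_0$ for all $x\in\Sigma$.
\item[(iii)] Near each $x\in\Sigma$, the set $G$ is one side of a $C^{1,1}$ hypersurface. Hence $\Sigma$ is open in $\pa G$ and $\nu$ is its inward unit normal.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $u$ be the inward normal of the ball at $x$. The rescaled balls exhaust the interior of $H_u^+$, while $V(K\cap(G-x)/r)\le\beta_0\le\beta(u)$. So $x$ is flat.

(ii) For $x\in\Sigma$ we have $\beta_0\le\beta(\nu(x))=\lim c(r)/r^N\le\beta_0$.

(iii) Let $u=\nu(x)$. By \eqref{gradU},
\begin{equation}\label{nondeg}
\lim_{r\to0^+}r\,\nabla U_r(x)=-\int_{H_u^+}\nabla k\,dz=u\int_{\pi_u}k\,dw\ne0 .
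\end{equation}
For a small fixed $r$, the level set of $U_r$ through $x$ is thus, in a suitable neighborhood of $x$, a $C^1$ hypersurface that contains $\pa G$ and has two connected sides. Each side is contained in $G$ or disjoint from it. Since $x$ is flat, exactly one side lies in $G$, so $\pa G$ coincides with the hypersurface near $x$.

For a still smaller $r$ and for $x'$ near $x$, the divergence theorem now gives
\[
\nabla U_r(x')=r^{-N}\int_{\pa G}k\Big(\frac{y-x'}r\Big)\,\nu(y)\,d\cH^{N-1}_y .
\]
This is Lipschitz in $x'$ and does not vanish, so $\pa G$ is $C^{1,1}$ near $x$.
\end{proof}

\begin{thm}\label{th:sym}
If a locally $K$-dense set exists, then $K=-K$.
\end{thm}

\begin{proof}
The set $Z=\{\beta=\beta_0\}\subseteq\SSN$ is closed and nonempty. We show that it is open. Let $u\in Z$ and suppose that $u_j\to u$ with $u_j\notin Z$. Along a subsequence, the points $x_{u_j}$ from the proof of Lemma \ref{lem:open} converge to some $x\in\pa G$ with $G\subset x+H_u^+$. Since $c(r)/r^N\to\beta(u)$, the point $x$ is flat. By Lemma \ref{lem:flat}(iii), $x_{u_j}\in\Sigma$ for large $j$, and its normal must be $u_j$. Then $u_j\in Z$ by Lemma \ref{lem:flat}(ii), a contradiction.

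Hence $\beta$ is constant, that is, every hyperplane through the origin bisects the volume of $K$. By a theorem of Funk and Schneider \cite{Sc}, such a body is symmetric about the origin.
\end{proof}

At almost every $x\in\Sigma$ the map $\nu$ is differentiable. There we define the second fundamental form $\II=-D\nu$, and we let $\la_1,\dots,\la_{N-1}$ be the eigenvalues of $D^2h(\nu)\,\II$ on $\pi_\nu$. They are real, since $D^2h(\nu)$ is positive definite on $\pi_\nu$.

\begin{lem}\label{lem:mink}
There is $R>0$ such that $\sum_i\la_i=(N-1)/R$ almost everywhere on $\Sigma$, and
\begin{equation}\label{mink}
R\int_\Sigma h(\nu)\,d\cH^{N-1}\le N\,V(G).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu$ be differentiable at $x$ and put $u=\nu(x)$. Near $x$ we have $G=\{x+w+tu:w\in\pi_u,\ t>\psi(w)\}$, with $\psi(w)=\frac12\II(w,w)+o(|w|^2)$. As in \cite{MM1}, dominated convergence gives
\[
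\frac{V(K)}2-\frac{c(r)}{r^N}=\int_{\pi_u}\int_0^{\psi(rw)/r}\one_K(w+tu)\,dt\,dw=\frac r2\int_{K\cap\pi_u}\II(w,w)\,dw+o(r).
\]
By \eqref{hess}, this reads
\begin{equation}\label{first}
\frac{c(r)}{r^N}=\frac{V(K)}2-\frac{\mu}4\,r+o(r),\qquad \mu=\tr\big(D^2h(\nu)\,\II\big)=\sum_i\la_i .
\end{equation}
In particular, $\mu$ does not depend on $x$.

Let $g(z)=V(G\cap(G-z))$ and $E(r)=\int_{rK}g\,dz$. Since $g$ is continuous, $E$ is of class $C^1$. We claim that
\begin{equation}\label{poho}
rE'(r)=2N\,\big[E(r)-c(r)V(G)\big],\qquad 0<r<r_0 .
\end{equation}
Take $\eta\in C_c^\infty(0,r_0)$, and put $\kappa(z)=\int_{\|z\|_K}^\infty\eta\,dr$ and $U(x)=\int_G\kappa(y-x)\,dy$. Then $U\in C^1$ and $U=\gamma:=\int\eta c\,dr$ on $\pa G$. The field $(U-\gamma)\one_G\,x$ is therefore Lipschitz with compact support. Integrating its divergence, we get
\[
N\int\eta\,\big[E-cV(G)\big]\,dr+\int_G\ip x{\nabla U}\,dx=0 .
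\]
By Theorem \ref{th:sym}, $\nabla\kappa$ is odd. Exchanging $x$ and $y$, we find
\[
\int_G\ip x{\nabla U}\,dx=\frac12\int_G\int_G\ip{y-x}{\nabla\kappa(y-x)}\,dx\,dy=-\frac12\int r\,\eta(r)E'(r)\,dr,
\]
and \eqref{poho} follows.

Now let $P(r)=V(G)V(K)r^N-E(r)$. By \eqref{poho} and \eqref{first},
\[
\big(r^{-2N}P\big)'=\frac{2NV(G)}{r^{2N+1}}\Big[c(r)-\frac{V(K)}2r^N\Big]=-\frac{N\mu V(G)}2\,r^{-N}+o(r^{-N}).
\]
Since $N\ge2$, integration shows that $P(r)/r^{N+1}\to N\mu V(G)/(2N-2)$ as $r\to0^+$. On the other hand,
\[
\frac{P(r)}{r^{N+1}}=\frac12\int_K\Big\|\frac{\one_G(\cdot+rz)-\one_G}{r}\Big\|_{L^1(\RN)}dz .
\]
In the open set $\RN\setminus(\pa G\setminus\Sigma)$, these difference quotients converge as distributions to the measure $\ip z\nu\,\cH^{N-1}|_\Sigma$. Lower semicontinuity of the total variation and Fatou's lemma yield
\[
\int_\Sigma h(\nu)\,d\cH^{N-1}=\int_K\int_\Sigma|\ip z\nu|\,d\cH^{N-1}dz\le\frac{N\mu V(G)}{N-1}.
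\]
Thus $\mu>0$, and $R=(N-1)/\mu$ has the required properties.
\end{proof}

\begin{thm}\label{th:wulff}
An open locally $K$-dense set $G$ is a finite union of translates of $R\inte W$ with disjoint closures. In particular, $W$ is locally $K$-dense.
\end{thm}

\begin{proof}
For $x\in\Sigma$ let $\Psi(x,t)=x+t\nabla h(\nu(x))$. The sets $\Psi(x,t)+t\inte W$ increase with $t$ and are tangent to $\Sigma$ at $x$. Let $\tau(x)\ge0$ be the supremum of those $t>0$ for which they lie in $G$, with $\tau(x)=0$ if there are none. Comparing second fundamental forms, we get $\tau\la_i\le1$ for all $i$, and hence $\tau\le R$, almost everywhere.

Given $y\in G$, take the largest $t$ with $y+t\inte W\subseteq G$, and a point $x\in\pa G\cap(y+t\,\pa W)$. Since $\pa W\in C^2$, Lemma \ref{lem:flat}(i) gives $x\in\Sigma$. Moreover, $y=\Psi(x,t)$ and $t\le\tau(x)$. The map $\Psi$ is locally Lipschitz, so the area formula and the arithmetic--geometric mean inequality give
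\begin{align*}
V(G)&\le\int_\Sigma h(\nu)\int_0^{\tau}\prod_i(1-t\la_i)\,dt\,d\cH^{N-1}\\
&\le\int_\Sigma h(\nu)\int_0^R\Big(1-\frac tR\Big)^{N-1}dt\,d\cH^{N-1}=\frac RN\int_\Sigma h(\nu)\,d\cH^{N-1}.
\end{align*}
By \eqref{mink}, equality holds throughout. Therefore $\tau=R$ and $\la_i=1/R$ almost everywhere. The map $\Psi(\cdot,R)$ then has zero differential almost everywhere, so it is locally constant on $\Sigma$.

Let $p$ be one of its values and put $\Sigma_p=\{x\in\Sigma:\Psi(x,R)=p\}$. This set is open in $\Sigma$, so it contains a point where $\tau=R$. Hence $p+R\inte W\subseteq G$. Being a hypersurface contained in $p+R\,\pa W$, the set $\Sigma_p$ is open in $p+R\,\pa W$. It is also closed: a limit point belongs to $\pa G\cap(p+R\,\pa W)$, so it is flat by Lemma \ref{lem:flat}(i) and has the same normal as $p+RW$. Thus $\Sigma_p=p+R\,\pa W$, and $p+R\inte W$ is a component of $G$.

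Every component has a flat boundary point, by Lemma \ref{lem:flat}(i), and so it is of this form. The closures are disjoint because the sets $\Sigma_p$ are, and their number is finite because $V(G)<\infty$. For small $r$ different components do not interact in \eqref{dense}, and the last assertion follows by scaling.
\end{proof}

For $t\ge 0$, let $X^t$ be the space of even functions on $\SSN$ with finite Sobolev norm $\|\varphi\|_t=\|(1-\Delta_{\SSN})^{t/2}\varphi\|_{L^2}$. For odd $m\ge1$ set
\[
C_m\varphi(u)=\int_{\SSN}|\ip u\theta|^m\varphi(\theta)\,d\theta .
\]
On spherical harmonics of even degree $j$, the operator $C_m$ is multiplication by
\[
c_{m,N}\,(-1)^{j/2}\,\Gamma\Big(\frac{j-m}2\Big)\Big/\Gamma\Big(\frac{j+m+N}2\Big),\qquad c_{m,N}\neq0
\]
(see \cite{Ru}). By Stirling's formula,
\begin{equation}\label{iso}
C_m:X^t\to X^{t+m+N/2}\ \text{ is an isomorphism.}
\end{equation}

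\begin{thm}\label{th:smooth}
If $K=-K$ and $W$ is locally $K$-dense, then $\pa W$ and $\pa K$ are of class $C^\infty$.
\end{thm}

\begin{proof}
Take $G=W$ and suppose that $\pa W\in C^n$, which is true for $n=2$. For $x\in\pa W$ and $\theta\in\SSN$, let $\Lambda(x,\theta)=\max\{t\ge0:x+t\theta\in W\}$. This function is continuous. Where it is positive, it is of class $C^n$, because the ray leaves $W$ transversally. In polar coordinates, \eqref{gradU} becomes
\[
r\,\nabla U_r(x)=-\int_{\SSN}\Big[\int_0^{\Lambda(x,\theta)/r}f'(t\|\theta\|_K)\,t^{N-1}dt\Big](\nabla\|\cdot\|_K)(\theta)\,d\theta .
\]
The bracket vanishes when $\Lambda\le\frac r2\min\rho_K$. Hence it is a $C^n$ function of $x\in\pa W$, with bounds uniform in $\theta$. Since $\nabla\|\cdot\|_K$ is bounded, the restriction of $\nabla U_r$ to $\pa W$ is of class $C^n$. This field is normal to $\pa W$ and, by \eqref{nondeg}, it does not vanish near a given point if $r$ is small. So $\nu\in C^n$, that is, $\pa W\in C^{n+1}$.

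By induction $\pa W\in C^\infty$. As the curvature is positive, $h$ is smooth. Finally, $(N+1)h=C_1(\rho_K^{N+1})$, so $\rho_K$ is smooth by \eqref{iso}.
\end{proof}

\section{Higher-order asymptotics as $r\to0^+$ and analyticity}\label{sec:an}

In this section $K=-K$ has $C^\infty$ boundary and $G=W$; we do not assume \eqref{dense}. For odd $m$ we introduce the $m$-homogeneous functions
\begin{equation}\label{defhm}
h_m(v)=\int_K|\ip zv|^m\,dz=\frac{C_m(\rho_K^{N+m})(v)}{N+m},
\end{equation}
so that $h_1=h$.

Let $u\in\SSN$. The point $x=-\nabla h(u)\in\pa W$ has inward normal $u$, and near it $\pa W=\{x+w+\psi(w)u:w\in\pi_u\}$. We write the Taylor series of $\psi$ as $\sum_{j\ge2}\psi_j$. Each $\psi_j$ is a homogeneous polynomial of degree $j$ depending on $u$, and we extend it to $\RN$ so as to be constant in the direction $u$. By the definition of support function, the Legendre transform of $\psi$ is
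\[
p\mapsto h(u-p)-h(u)+\ip{\nabla h(u)}p,\qquad p\in\pi_u\text{ small}.
\]
Let $B=(D^2h(u)+u\otimes u)^{-1}-u\otimes u$ be the inverse of $D^2h(u)$ on $\pi_u$. Inverting the Legendre transform order by order, we get $\psi_2(w)=\frac12\ip{Bw}w$ and
\begin{equation}\label{psij}
\psi_j(w)=\frac{(-1)^{j+1}}{j!}\,D^jh(u)[Bw,\dots,Bw]+\cdots,\qquad j\ge3.
\end{equation}
The omitted terms are polynomials in $w$, $B$ and the derivatives of $h$ at $u$ of order less than $j$.

For a polynomial $P$ on $\RN$, we let $P(\pa)$ be the corresponding differential operator with constant coefficients.

\begin{thm}\label{th:coeff}
For odd $m$, the coefficient of $r^m$ in the Taylor expansion of $U_r(-\nabla h(u))$ at $r=0$ equals, up to a nonzero factor independent of $u$,
\begin{equation}\label{Em}
\cE_m(u)=\sum_{l=1}^m\frac{(-1)^{l-1}}{l!}\sum_{\substack{j_1+\dots+j_l=m+l\\ j_1,\dots,j_l\ge2}}\big[(\psi_{j_1}\cdots\psi_{j_l})(\pa)\,h_m\big](u).
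\end{equation}
\end{thm}

\begin{proof}
The kernel $k$ is now smooth, and for small $r$
\[
U_r(x)=\frac12\int_{\RN} k\,dz-\int_{\pi_u}\int_0^{\psi(rw)/r}k(w+tu)\,dt\,dw .
\]
By Taylor's formula, the coefficient of $r^m$ is
\[
-\sum_{l=1}^m\frac1{l!}\sum_{j_1+\dots+j_l=m+l}\int_{\pi_u}\psi_{j_1}\cdots\psi_{j_l}\,\pa_u^{l-1}k\,dw,
\]
where $\pa_u$ is the derivative in the direction $u$. By homogeneity,
\[
\int_{\RN} k(z)|\ip zv|^m\,dz=\gamma_mh_m(v),\qquad\gamma_m=-\int_0^1f'(s)s^{N+m}ds>0 .
\]
As $m$ is odd, the derivative of order $m+l$ of $|t|^m$ is $2\,m!$ times the derivative of order $l-1$ of the Dirac mass. Hence, if $P$ is homogeneous of degree $m+l$ and constant in the direction $u$,
\begin{equation}\label{moment}
\gamma_m\,[P(\pa)h_m](u)=2\,m!\,(-1)^{l-1}\int_{\pi_u}P\,\pa_u^{l-1}k\,dw .
\end{equation}
The coefficient is therefore $-\gamma_m\cE_m(u)/(2\,m!)$.
\end{proof}

For $l=1$, formula \eqref{moment} reduces by homogeneity to
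\begin{equation}\label{moment1}
[P(\pa)h_m](u)=2\,m!\int_{K\cap\pi_u}P\,dw .
\end{equation}

We now regard $\cE_m$ as a function of the radial function. Let $m\ge3$ be odd and put $s=m+N/2$. For $\rho$ near $\rho_K$ in $X^s$, define $h$ and $h_m$ by the last expression in \eqref{defhm}, with $\rho$ in place of $\rho_K$. Then define $\psi_2,\dots,\psi_{m+1}$ by the formulas above, and $\cE_m[\rho]$ by \eqref{Em}. By \eqref{iso},
\[
h\in X^{N+m+1},\qquad h_m\in X^{N+2m}.
\]
The function $\cE_m[\rho]$ is a polynomial in $u$, $B$, the derivatives of $h$ of order at most $m+1$ and those of $h_m$ of order at most $2m$. Sobolev spaces on $\SSN$ of order greater than $(N-1)/2$ are Banach algebras, and inversion is analytic in a Banach algebra. So $\cE_m$ is a real analytic map from a neighborhood of $\rho_K$ in $X^s$ into $X^N$. By construction it commutes with rotations:
\begin{equation}\label{equiv}
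\cE_m[\rho\circ O]=\cE_m[\rho]\circ O,\qquad O\in SO(N).
\end{equation}

\begin{lem}\label{lem:elliptic}
If $m$ is odd and large enough, the differential $L$ of $\cE_m$ at $\rho_K$ satisfies
\begin{equation}\label{apriori}
\|\dot\rho\|_s\le C\big(\|L\dot\rho\|_N+\|\dot\rho\|_{s-1}\big),\qquad\dot\rho\in X^s .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the leading part.} Put $\varphi=\rho_K^N\dot\rho$ and $b_0=\rho_K^{m-1}$. The variations of $h$ and $h_m$ are $C_1\varphi$ and $C_m(b_0\varphi)$. In \eqref{Em}, derivatives of $h$ of order $m+1$ occur only for $l=1$, and derivatives of $h_m$ of order $2m$ only for $l=m$. By \eqref{psij} and \eqref{moment1}, $L\dot\rho$ differs from $L^{b_0}\varphi$ by a term whose norm in $X^N$ is at most $C\|\varphi\|_{s-1}$, where
\begin{gather*}
L^b\varphi=L_1C_1\varphi+L_2C_m(b\varphi),\\
L_1=-\frac2{m+1}\int_{K\cap\pi_u}\ip{Bw}{\pa}^{m+1}dw,\qquad L_2=\frac{\ip{B\pa}{\pa}^m}{2^m\,m!}.
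\end{gather*}
Here the derivatives act on the homogeneous extensions and not on the coefficients. Thus $L_1$ and $L_2$ are differential operators on $\SSN$ with smooth coefficients. Their principal symbols at $\zeta\in\pi_u$ are obtained by replacing $\pa$ with $i\zeta$.

\emph{Step 2: the symbol.} Let $b$ be a homogeneous polynomial of even degree $2n$. Differentiation under the integral sign gives
\[
b(\pa)\,C_{m+2n}\varphi=\frac{(m+2n)!}{m!}\,C_m(b\varphi),\qquad \Delta C_j\varphi=j(j-1)\,C_{j-2}\varphi\quad(j\ge3).
\]
By the second identity, $QC_{m+2n}=(m+2n)!\,C_1$, where
\[
Q=\prod_{j=3,5,\dots,m+2n}\big(\Delta_{\SSN}+j(j+N-2)\big).
\]
The operator $Q$ is elliptic and self-adjoint, and its kernel consists of odd functions. If $Q^{-1}$ denotes its generalized inverse, then for even $\varphi$
\[
C_m(b\varphi)=m!\;b(\pa)\,Q^{-1}C_1\varphi ,
\]
with $b(\pa)$ acting on the extension of degree $m+2n$. Hence $L^b=P^bC_1$ on even functions, where $P^b=L_1+m!\,L_2\,b(\pa)Q^{-1}$ is a classical pseudodifferential operator of order $m+1$. Its principal symbol is $(-1)^{(m-1)/2}\sigma_b$, with
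\[
\sigma_b(u,\zeta)=\frac2{m+1}\int_{K\cap\pi_u}\ip{Bw}\zeta^{m+1}dw-\Big(\frac{\ip{B\zeta}\zeta}2\Big)^m|\zeta|^{1-m}\,b\Big(\frac\zeta{|\zeta|}\Big).
\]

\emph{Step 3: ellipticity.} The last expression also makes sense for $b=b_0$, and we claim that $\sigma_{b_0}>0$ for large $m$. By homogeneity we may take $\zeta\in\pa K\cap\pi_u$. Then $|\zeta|^{1-m}b_0(\zeta/|\zeta|)=1$. Put $a=\ip{B\zeta}\zeta$. The points $w=\frac34\zeta+\frac14w'$, with $w'\in K\cap\pi_u$ and $\ip{Bw'}\zeta\ge0$, lie in $K\cap\pi_u$ and satisfy $\ip{Bw}\zeta\ge3a/4$. Since $m+1$ is even,
\[
\sigma_{b_0}(u,\zeta)\ge\frac{\cH^{N-1}(K\cap\pi_u)}{4^{N-1}(m+1)}\Big(\frac{3a}4\Big)^{m+1}-\Big(\frac a2\Big)^m .
\]
Both $a$ and $\cH^{N-1}(K\cap\pi_u)$ have positive lower bounds independent of $u$, $\zeta$ and $m$. This proves the claim. We fix such an $m$, and $\alpha>0$ with $\sigma_{b_0}\ge3\alpha|\zeta|^{m+1}$.

\emph{Step 4: the estimate.} Restrictions of homogeneous polynomials of even degree are dense in $X^s$. If $b$ is such a polynomial and $\|b-b_0\|_s$ is small, then $\sigma_b\ge2\alpha|\zeta|^{m+1}$. G\aa rding's inequality gives
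\[
\alpha\|\eta\|_{N+m+1}\le\|P^b\eta\|_N+C(b)\|\eta\|_{N+m}.
\]
With $\eta=C_1\varphi$ and \eqref{iso}, we obtain
\[
\alpha'\|\varphi\|_s\le\|L^b\varphi\|_N+C(b)\|\varphi\|_{s-1},
\]
where $\alpha'>0$ does not depend on $b$. Also, $\|(L^b-L^{b_0})\varphi\|_N\le C'\|b-b_0\|_s\|\varphi\|_s$, with $C'$ independent of $b$. We choose $b$ so that $C'\|b-b_0\|_s\le\alpha'/2$ and absorb this term. By Step 1, \eqref{apriori} follows.
\end{proof}

\begin{thm}\label{th:analytic}
Let $K=-K$ have $C^\infty$ boundary and let $G=W$. If the Taylor coefficients of $U_r(x)$ at $r=0$ do not depend on $x\in\pa W$, then $\pa K$ and $\pa W$ are real analytic.
\end{thm}

\begin{proof}
Fix $m$ as in Lemma \ref{lem:elliptic}. By Theorem \ref{th:coeff}, $\cE_m[\rho_K]$ is a constant $e$. Let $\Pi$ be the orthogonal projection of $X^s$ onto the harmonics of degree at most $n$, and let $Y=\ker\Pi$. If $n$ is large, the last term in \eqref{apriori} can be absorbed for $\dot\rho\in Y$. So $L|_Y$ is injective with closed range, and it has a bounded left inverse $T:X^N\to Y$.

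Consider the equation
\[
T\big(\cE_m[p+q]-e\big)=0,\qquad p\in\Pi X^s,\ q\in Y.
\]
At $p+q=\rho_K$, its differential with respect to $q$ is the identity. By the analytic implicit function theorem, its solutions near $\rho_K$ form the graph $q=\Theta(p)$ of an analytic map $\Theta$.

If $O\in SO(N)$ is close to the identity, then $\rho_K\circ O$ is close to $\rho_K$ in $X^s$, and it is a solution by \eqref{equiv}. Since $\Pi$ commutes with rotations,
\[
\rho_K\circ O=(\Pi\rho_K)\circ O+\Theta\big((\Pi\rho_K)\circ O\big).
\]
As $\Pi\rho_K$ is a polynomial, the map $O\mapsto\rho_K\circ O\in X^s$ is analytic near the identity. So is $O\mapsto h\circ O=C_1((\rho_K\circ O)^{N+1})/(N+1)$. Evaluating at any $\theta\in\SSN$, and using that $O\mapsto O\theta$ is an analytic submersion, we see that $\rho_K$ and $h$ are analytic. Hence $\pa K$ is analytic, and so is $\pa W$, the image of $\SSN$ under the analytic embedding $\nabla h$.
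\end{proof}

\section{From small to large radii: proof of the characterization}\label{sec:cont}

We need some facts on the analytic wave front set $\WF$; see \cite[Sections 8.4 and 8.5]{Ho}. This set is empty exactly for analytic functions, and differential operators with analytic coefficients do not enlarge it. Moreover:
\begin{itemize}
\item[(A)] For the characteristic function of one side of an analytic hypersurface, $\WF$ consists of conormals. For the product of two such functions with transversal hypersurfaces, it consists of linear combinations of the conormals.
\item[(B)] Let $a(\xi,y)$ be a distribution on a product of analytic manifolds, with compact support in $y$. If $(\xi,\xi^*)\in\WF(\int a\,dy)$, then $(\xi,y;\xi^*,0)\in\WF(a)$ for some $y$.
\item[(C)] If the restriction of a real analytic function $\phi$ to the support of a distribution $a$ has a minimum at $\xi$, and $d\phi(\xi)\ne0$, then $(\xi,\pm d\phi(\xi))\in\WF(a)$ \cite[Theorem 8.5.6]{Ho}.
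\end{itemize}

Up to the end of the proof of Theorem \ref{th:global}, we assume that $K=-K$, that $\pa K$ and $M=\pa W$ are analytic, and that $G=W$ satisfies \eqref{dense}. By analyticity, $K$ is strictly convex and its Gauss curvature is positive on a dense subset of $\pa K$. For $x,y\in M$ we set
\[
d(x,y)=\|y-x\|_K,\qquad\omega(x,y)=\ip{x-y}{\nu(y)},\qquad\ell=2\min_{x\in M}\|x\|_K .
\]
The functions $d$ and $\omega$ are positive and analytic off the diagonal. We write $\pa_xd$ and $\pa_yd$ for the partial differentials along $M$. If both vanish, the nonzero vector $(\nabla\|\cdot\|_K)(y-x)$ is normal to $M$ at the two distinct points $x$ and $y$, so $y=-x$. Thus
\begin{equation}\label{double}
\pa_xd(x,y)=0,\quad\pa_yd(x,y)=0\quad\Longrightarrow\quad d(x,y)\ge\ell .
\end{equation}

It is convenient to replace $\de_K$ by
\[
S(x,r)=\int_{\{y\in M:\,d(x,y)>r\}}\omega(x,y)\,d\cH^{N-1}_y,\qquad(x,r)\in M\times(0,\infty).
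\]
This function is continuous, because the level sets of $d(x,\cdot)$ are null by analyticity. Decomposing $W$ into the segments $[x,y]$, $y\in M$, we get $\int_M\omega\,d\cH^{N-1}_y=NV(W)$ and
\[
V(K)\,\de_K(x,r)=\frac1N\int_M\frac{\omega(x,y)\,d\cH_y^{N-1}}{\max\{r,d(x,y)\}^{N}}=\int_r^\infty\frac{NV(W)-S(x,t)}{t^{N+1}}\,dt .
\]
Hence $S(x,r)$ is independent of $x$ for $r<r_0$. Conversely, if this is true for every $r>0$, then $W$ is $K$-dense.

\begin{lem}\label{lem:holm}
The function $S(x,r)$ is independent of $x$ for $0<r\le\ell$.
\end{lem}

\begin{proof}
The integrand $\omega\,\one_{\{d>r\}}$ vanishes near every point $(x,r,y)$ with $x=y$ and $r>0$. By (A) and (B), each covector of $\WF(S)$ at $(x,r)$ is a nonzero multiple of $(\pa_xd(x,y),-1)$, for some $y$ with $d(x,y)=r$ and $\pa_yd(x,y)=0$. By \eqref{double}, the covector $dr$ does not belong to $\WF(S)$ at any point with $r<\ell$.

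Let $X$ be the tangential projection on $M$ of a constant vector field. The distribution $XS$ vanishes for $r<r_0$. If its support met $M\times(0,\ell)$, the function $r$ would attain on it a minimum smaller than $\ell$. By (C), we would have $dr\in\WF(XS)\subseteq\WF(S)$ at a minimum point, which is impossible. So $XS=0$ on $M\times(0,\ell)$. These fields span the tangent spaces of the connected manifold $M$, and $S$ is continuous. The lemma follows.
\end{proof}

The next lemma shows that a tangency at a radius smaller than $\ell$ would be detected by $S$. The injectivity at the start of its proof is an instance of the Bolker condition of integral geometry.

\begin{lem}\label{lem:chord}
For every $v\in\SSN$, the point $\nabla h(v)-\ell\,\nabla h_K(v)$ belongs to $W$.
\end{lem}

\begin{proof}
We first show that $y\mapsto\pa_xd(x,y)$ is injective on $M\setminus\{x\}$. Let $y,y'$ have the same image, and let $p,p'$ be the gradients of $\|\cdot\|_K$ at $y-x$ and $y'-x$. Then $p-p'=t\,\nu(x)$ for some real $t$. By convexity and homogeneity,
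\[
\ip{p-p'}{y-x}\ge0\ge\ip{p-p'}{y'-x}.
\]
Both $\ip{\nu(x)}{y-x}$ and $\ip{\nu(x)}{y'-x}$ are positive, so $t=0$. As $K$ is strictly convex, $y-x$ and $y'-x$ have the same direction, and hence $y=y'$.

Now let $z=\nabla h_K(v)\in\pa K$ and $y_0=\nabla h(v)\in M$. Since $v$ is a continuous function of $z$, it suffices to treat the case in which $\pa K$ has positive Gauss curvature at $z$. The ray $y_0-tz$, $t>0$, enters $W$ and leaves it at a point $x_0=y_0-t_0z$. We have $d(x_0,y_0)=t_0$ and $\pa_yd(x_0,y_0)=0$, and we must prove that $t_0\ge\ell$.

Suppose that $t_0<\ell$. By \eqref{double}, $\pa_xd(x_0,y_0)\ne0$. Choose $\chi\in C_c^\infty(M\setminus\{y_0\})$ with $\chi(x_0)=1$ and $\pa_xd(\cdot,y_0)\neq0$ on its support. Choose also $\eta\in C_c^\infty(0,\ell)$ with $\eta(t_0)=1$. Put $\Phi(x,y)=d(x,y)-d(x,y_0)$ and
\[
I(\tau)=\int_M\int_M\chi(x)\,\eta(d(x,y))\,\omega(x,y)\,e^{i\tau\Phi(x,y)}\,d\cH^{N-1}_y\,d\cH^{N-1}_x .
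\]
The integral $\int_M\eta(d)\,e^{i\tau d}\,\omega\,d\cH^{N-1}_y$ is bounded in $\tau$. It equals $\int_0^\ell(\eta(r)e^{i\tau r})'S(x,r)\,dr$, so it is independent of $x$ by Lemma \ref{lem:holm}. The remaining integral in $x$ has a phase without critical points. Therefore $I(\tau)=O(\tau^{-n})$ as $\tau\to\infty$, for every $n$.

On the other hand, $(x_0,y_0)$ is the only critical point of $\Phi$. Indeed, $\pa_x\Phi=0$ forces $y=y_0$, by the injectivity just proved. Then $\pa_y\Phi=0$ says that the gradient of $\|\cdot\|_K$ at $y_0-x$ is a multiple of $v$. The multiple is positive, because $\ip{y_0-x}v>0$. So $y_0-x$ has the direction of $z$, and $x=x_0$.

This critical point is nondegenerate. The $xx$ block of the Hessian vanishes, since $\Phi(\cdot,y_0)=0$. The mixed block is the restriction of $-(D^2\|\cdot\|_K)(t_0z)$ to $T_{x_0}M\times T_{y_0}M$. It is nonsingular, because this form has kernel $\mathbb Rz$ and both tangent spaces are complementary to $\mathbb Rz$.

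Since $\omega(x_0,y_0)>0$, the method of stationary phase shows that $\tau^{N-1}|I(\tau)|$ has a positive limit. This is a contradiction.
\end{proof}

\begin{thm}\label{th:global}
Let $K=-K$, and let $\pa K$ and $\pa W$ be analytic. If $W$ is locally $K$-dense, then $W=\frac\ell2K$ and $W$ is $K$-dense.
\end{thm}

\begin{proof}
The function $q=\ell h_K-h$ is positively homogeneous and of class $C^1$ away from the origin. By Lemma \ref{lem:chord}, $\nabla q$ takes its values in $-W=W$. Hence $q(v')-q(v)\le h(v'-v)$ for all $v,v'\in\RN$.

Take $x_0\in M$ with $\|x_0\|_K=\ell/2$, and let $v_0$ be the outward normal there. The body $\frac\ell2K$ lies in $W$ and contains $x_0$. So $\ell h_K(v_0)=2h(v_0)$, that is, $q(v_0)=h(v_0)$. For $v\in\RN$ and $t>0$ we obtain
\[
q(v)\ge q(tv_0)-h(tv_0-v)=h(tv_0)-h(tv_0-v).
\]
As $t\to\infty$, the right-hand side tends to $\ip{\nabla h(v_0)}v=\ip{x_0}v$. Thus $h(v)+\ip{x_0}v\le\ell h_K(v)$, which means that $W+x_0\subseteq\ell K$.

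Therefore $S(-x_0,\ell)=0$, and Lemma \ref{lem:holm} gives $S(x,\ell)=0$ for every $x\in M$. Consequently $S(x,r)=0$ for $r\ge\ell$. So $S(x,r)$ is independent of $x$ for all $r>0$, and $W$ is $K$-dense. Moreover, $2\|x\|_K=d(x,-x)\le\ell$ on $M$, whence $W=\frac\ell2K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume \eqref{dense}. By Theorem \ref{th:sym}, $K=-K$. By Lemma \ref{lem:open} and Theorem \ref{th:wulff}, $G$ is, up to boundary points, a finite union of disjoint translates of a dilate of $W$, and $W$ is locally $K$-dense. Theorems \ref{th:smooth} and \ref{th:analytic} show that $\pa K$ and $\pa W$ are analytic. By Theorem \ref{th:global}, $W$ is a dilate of $K$ and is $K$-dense. Hence $K$ is an ellipsoid by Theorem \ref{th:MM}.

It remains to decide when such a union satisfies \eqref{dense} for the given $r_0$. After a linear map, $K$ is the unit ball and $\overline G$ is a union of disjoint closed balls of radius $R$. A single ball is $K$-dense, so let $J\ge2$ and $\gamma=\min_{i\ne j}|p_i-p_j|-2R$. If $\gamma\ge r_0$, then for $x\in\pa G$ and $r<r_0$ the set $x+rK$ meets only one ball, and \eqref{dense} holds.

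Suppose that $\gamma<r_0$. The points of $\pa G$ at distance exactly $\gamma$ from another ball form a finite nonempty set. Take $x$ in this set and $x'\in\pa G$ outside it. For $r$ slightly larger than $\gamma$, the set $x+rK$ meets a second ball in positive measure, while $x'+rK$ does not. So \eqref{dense} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sequence}]
Write $\pa G$ near $x$ as the graph of a function $\psi^x$ on $\pi_{\nu(x)}$. For small $r>0$,
\begin{equation}\label{cap}
V(K)\,\de_K(x,r)=V\big(\{w+t\nu(x)\in K:w\in\pi_{\nu(x)},\ t>\psi^x(rw)/r\}\big).
\end{equation}
The function $\psi^x(rw)/r$ extends smoothly across $r=0$, where it vanishes, and $\pi_{\nu(x)}$ is transversal to $\pa K$. Hence $\de_K$ extends smoothly to a neighborhood of $\pa G\times\{0\}$ in $\pa G\times\mathbb R$. The hypothesis says that its Taylor coefficients in $r$ are independent of $x$. This is true, in particular, if $\de_K(\cdot,r_j)$ is constant for a sequence $r_j\to0^+$.

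The coefficient of order zero is $\beta(\nu(x))/V(K)$, and $\nu$ is onto. So $\beta$ is constant and $K=-K$ by \cite{Sc}. By the computation leading to \eqref{first}, the coefficient of order one shows that $\mu=\tr(D^2h(\nu)\,\II)$ is constant. It is positive, as one sees at a point of $\pa G$ farthest from the origin.

The anisotropic Alexandrov theorem \cite{HLMG} states that, for a smooth positive $h$ with $D^2h(u)>0$ on $\pi_u$, a closed connected embedded hypersurface with constant $\mu$ is homothetic to $\pa W$. So all components of $\pa G$ are translates of $R\,\pa W$, with $R=(N-1)/\mu$. Distinct translates cannot be nested, so $\overline G$ is a finite disjoint union of translates of $RW$. Hence $W$ satisfies the hypothesis as well.

By \eqref{defU} and Theorem \ref{th:analytic}, $\pa K$ and $\pa W$ are analytic, and so is $\pa G$. By (A), (B) and transversality, the right-hand side of \eqref{cap} is then analytic on $\pa G\times(-r_0,r_0)$ for some $r_0>0$. Its Taylor coefficients at $r=0$ do not depend on $x$, and therefore \eqref{dense} holds.
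\end{proof}

\end{document}
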